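# The Sharp Tolerance in Fejes Tóth's Conjecture on Sphere Packings with Kissing Number Twelve

Claude

*Autonomous unpublished manuscript*

## 1 Fejes Tóth's Conjecture with a Tolerance

In 1969, L. Fejes Tóth conjectured that if every ball in a packing of congruent balls in three-space touches twelve others, then the packing is a stack of hexagonal layers [Fej69]. Hales proved this by showing that the twelve neighbors of each ball are placed as in the face-centered cubic (FCC) or hexagonal close (HCP) packing [Hal12]. Böröczky and Szabó gave a second proof [BS15], and later studied packings in which twelve neighbors only nearly touch each ball [BS16]. Near contacts also arise in the theory of crystallization [FT15].

By compactness, a combinatorial form of Hales's theorem survives some positive tolerance in the contacts. We know of no explicit value in the literature. This article determines the largest one.

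Our balls have unit diameter, so a *packing* is a nonempty set $V\subset\mathbb R^3$ whose points are at least $1$ apart. Set
$$\lambda=\sqrt{(60-8\sqrt5)/41}=1.0134637\ldots,\qquad\text{so that}\qquad \lambda=2\sin36^\circ\sqrt{1-\lambda^2/4}.$$
Two points of $V$ at distance less than $\lambda$ are *neighbors* and form a *bond*. The *FCC graph* and the *HCP graph* are the edge graphs of the cuboctahedron and the anticuboctahedron.

**Theorem 1 (sharp tolerance).** *Let $V$ be a packing in which every point has at least twelve neighbors. Then every point has exactly twelve neighbors, and the bonds among them form the FCC or HCP graph. The statement is false if distance equal to $\lambda$ is allowed in a bond.*

**Corollary 1.** *There is an absolute constant $C$ with the following property. If every point of a packing has twelve others within distance $1+\varepsilon<\lambda$, then every point together with its neighbors lies within $C\varepsilon$ of a congruent copy of the FCC or HCP pattern.*

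Hales's theorem is the case $\varepsilon=0$, and it is not used in the proof. Sharpness comes from a classical packing of Bagley [Bag65].

**Example 1 (five-fold twin).** Let $h=\sqrt{1-\lambda^2/4}$ and $u_j=h(\cos72j^\circ,\sin72j^\circ)$, so that $\|u_j-u_{j+1}\|=\lambda$. Take the points
$$\big(mu_j+nu_{j+1},\ \lambda(k+\tfrac{m+n}2)\big),\qquad j,k,m,n\in\mathbb Z,\quad m,n\ge0 .$$
They form vertical columns in five sectors. Two columns in one closed sector are at least $h$ apart if $m+n$ has different parities on them, and at least $\lambda$ apart otherwise. Columns in no common closed sector are at least $2h\sin72^\circ$ apart. So the points form a packing.

A column off the axis has four columns at distance $h$ and two at distance $\lambda$. The axis has five at distance $h$. Hence every point has twelve others at distance at most $\lambda$. Consecutive points of the axis have five of these in common, whereas the FCC and HCP graphs are $4$-regular.

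The following theorem of Musin and Tarasov [MT12] is our only computer-assisted ingredient. The other numerical claims can be checked with a pocket calculator. Angles and spherical areas are measured in degrees, so the unit sphere has area $720$.

**Lemma 1.** *Among any thirteen points of the unit sphere, some two are at distance less than $57.14^\circ$.*

From now on $V$ satisfies the hypothesis of Theorem 1. Define
$$\cos\theta=c=1-\frac1{2\lambda^2},\qquad \cos\theta'=c'=1-\frac{\lambda^2}2,\qquad z(D)=1-\frac{D^2}{2\lambda^2}.$$
Then $\theta\approx59.1230$, $\theta'\approx60.8928$, $c\approx0.513197$ and $c'\approx0.486446$. A triangle with sides in $[1,\lambda]$ has angles in $[\theta,\theta']$.

Let $a,b$ be distinct neighbors of $v$, and let $w\in V$ have $D=\|v-w\|\in[\lambda,\sqrt2]$. The law of cosines and monotonicity in the bond lengths give
$$\cos\angle avb\le z(\|a-b\|),\qquad \cos\angle avw\le\frac{\lambda^2+D^2-\|a-w\|^2}{2\lambda D}.\tag{1}$$
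In particular $\angle avb\ge\theta$, so by Lemma 1 each point has exactly twelve neighbors. The idea of deriving a gap from Lemma 1 is taken from [BS15].

**Lemma 2 (gap).** *Every direction at $v\in V$ is less than $52.9^\circ$ from the direction of a neighbor. Distinct points of $V$ that are not neighbors are at least $1.2$ apart.*

*Proof.* Suppose that $y$ is at least $52.9^\circ$ from the twelve directions. In polar coordinates about $-y$, multiply their radial coordinates by $k=0.9666$. The inverse map $t\mapsto\min(t/k,180)$ is $1/k$-Lipschitz on the sphere, because $\sin kt\ge k\sin t$. So the new points are at least $k\theta>57.14$ apart. They are also at least $180-127.1k>57.14$ from $y$. This contradicts Lemma 1.

If $\lambda\le\|v-w\|<1.2$, then (1) gives $\cos\angle avw<0.60318<\cos52.9^\circ$ for every neighbor $a$ of $v$, which we have just excluded. ∎

## 2 Definitions and Review

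Write $|xy|$ for spherical distance. Define $R\approx44.2438$ by $\cos^2R=c$, and put $\zeta=\cos2R=1-\lambda^{-2}\approx0.026393$. A spherical square of side $\theta$ has circumradius $R$.

**Definition 1 (link, diagonal, cap).** The *link* $G=G(v)$ is the graph on the unit sphere whose vertices are the directions of the neighbors of $v$, with an arc for each bond between them. We use the same letter for a neighbor and its direction. The graph $G^+$ is obtained by adding an arc, called a *diagonal*, between any other two vertices at distance less than $2R$. The *cap* of a vertex is the open cap of radius $R$ around it.

Edges of $G$ have length in $[\theta,\theta']$. By (1) and Lemma 2, vertices not adjacent in $G$ satisfy $\cos|xy|\le z(1.2)<0.2991$. Adjacency and degree always refer to $G$.

A point $y$ on an edge $ab$ of $G^+$ is a nonnegative combination of $a$ and $b$ whose coefficients sum to less than $1/\cos R$. So for $\gamma>0$,
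$$x\cdot a\le\gamma,\quad x\cdot b\le\gamma\quad\Longrightarrow\quad x\cdot y<\gamma/\cos R.\tag{2}$$
Taking $\gamma=c$ shows that a cap meets only the edges at its own center. Each edge is covered by the caps of its ends, so $G^+$ is a plane graph.

**Definition 2 ($k$, $\chi$, triangle, quadrilateral).** For a face of $G$ or $G^+$, let $k$ be the number of sides, counted with multiplicity. Let $\chi$ be $2$ minus the number of boundary components, isolated vertices included. A *triangle* or *quadrilateral* of $G$ is a face with $\chi=1$ and $k=3$ or $4$. A *corner* is an angle of a face.

Let $G$ have $e$ edges and $t$ triangles, and let $p$ be the sum of $k-4\chi$ over its other faces. Each term of $p$ is nonnegative and vanishes only for a quadrilateral. Euler's relation $\sum\chi=e-10$ gives
$$t=2e-40+p.\tag{3}$$

We recall three facts of spherical geometry. First, a simple polygon of perimeter $L<360$ lies in a cap of radius $L/4$. Its *inside* is the side contained in that cap. A face bounded by such a polygon is its inside, because by Lemma 2 the other side contains a vertex.

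Second, if $|ya|$ and $|yb|$ lie in $[\phi,180-\phi]$, then
$$\sin\tfrac12\angle ayb\le\sin\tfrac12|ab|\,/\sin\phi.\tag{4}$$
When $y$ is inside a polygon, the half-angles subtended at $y$ by the sides sum to at least $180$.

Third, a spherical triangle with sides $\alpha,\beta,\gamma$ satisfies
$$\frac{\partial\,\mathrm{area}}{\partial\alpha}=\tan\frac\alpha2\cdot\frac{1+\cos\alpha-\cos\beta-\cos\gamma}{\Delta},\tag{5}$$
where $\Delta$ is the absolute determinant of its vertices. The number $\Delta$ is at most the product of the sines of any two sides.

**Lemma 3 (small polygons).** *Define $\phi_1\approx45.777$ by $\cos^2\phi_1=c'$. Consider a simple polygon whose sides are bounded above by $(\theta',\theta',\theta',\theta')$, by $(\theta',\theta',2R)$, or by $(\theta',81,81)$. Every point inside it is within $\phi_1$ of one of its vertices.*

*Proof.* Otherwise all the distances lie in $(\phi_1,122]$. By (4), the half-angles sum to less than $4\cdot45$, or $45+45+90$, or $45+66+66$, respectively. ∎

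In particular, no vertex is inside a cycle of $G$ of length three or four. So every $3$-cycle bounds a triangle, and $G$ has no clique of size four. The triangles of $G(v)$ correspond to the tetrahedra of bonds at $v$.

**Definition 3 (good, bad, short).** A point of $V$ is *good* if every vertex of its link has degree four and lies on two triangles and two quadrilaterals. Otherwise it is *bad*. A pair of points at distance $D$ is *short* if it is not a bond and $z(D)>0.054$. For such a pair, $1.2\le D<1.395$.

## 3 Strategies

As in [Lee56] and [Hal12], we compare lower bounds on the areas of the faces of a link with the area of the sphere. With a tolerance, these bounds lose area in two ways. Each loss in one link is a gain in another.

A short pair gives a short diagonal in the links of its common neighbors, which reduces area there. It also leaves an uncovered region in the links of its own two points. Similarly, an edge of a link can be shorter than $60^\circ$, but its length is an angle of a Euclidean triangle. The other two angles are edge lengths in neighboring links.

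We express these two facts as transfers between nearby bad points, and show that each bad point receives at least $0.04$ more than it sends. The number of bad points in a ball would then grow exponentially with the radius, which is impossible in a packing.

## 4 Corners and Holes

**Lemma 4 (corners).** *Every link $G$ has the following properties.*

1. *Corners of triangles lie in $(69,72)$, and all other corners exceed $85.7$. Every degree is at most four.*
2. *If $x,y$ are nonadjacent and $a$ is adjacent to both, then $\angle axy<66.5$. There are at most two such vertices $a$. Quadrilaterals are convex, with corners less than $133$.*
3. *If a quadrilateral has a corner greater than $117$ at $x$, then $x$ and the opposite vertex form a short pair.*
4. *Two consecutive corners of a quadrilateral sum to less than $221.5$.*

*Proof.* (1) Let $b,b'$ be adjacent to $a$ in $G(v)$. The spherical angle $\eta=\angle bab'$ is a dihedral angle along the bond $va$. In space, let $h,h'$ be the distances of $b,b'$ from the line $va$, and let $s,s'$ be their coordinates along it. Then
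$$\|b-b'\|^2=(s-s')^2+(h-h')^2+4hh'\sin^2(\eta/2).$$
Here $h^2,h'^2\in[1-\lambda^2/4,\ \lambda^2-1/4]$ and $|s-s'|\le\lambda^2-1$. Hence
$$\frac{\|b-b'\|^2-0.00112}{4\lambda^2-1}\le\sin^2\frac\eta2\le\frac{\|b-b'\|^2}{4-\lambda^2}.$$
For $1\le\|b-b'\|<\lambda$ this gives $69<\eta<72$. The upper bound is where the exact value of $\lambda$ is needed. For $\|b-b'\|\ge1.2$ it gives $\eta>85.7$. Five triangles cannot fill $360$, while $4\cdot69+85.7$ and $6\cdot69$ exceed $360$. So degrees are at most four.

(2) Put $z=\max(0,\cos|xy|)$. The spherical law of cosines gives
$$\cos\angle axy\ge\frac{c'-cz}{\sin\theta'\sqrt{1-z^2}}.$$
The right side decreases on $[0,0.2991]$, and its last value exceeds $\cos66.5^\circ$. By (1), two common neighbors cannot lie on the same side of the great circle $xy$. Opposite vertices of a quadrilateral are nonadjacent, since every $3$-cycle bounds a face. The remaining statements follow.

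(3) For $z\le0.054$ the same bound gives $\angle axy<58.3$. So $\cos|xy|>0.054$ for the vertex $y$ opposite $x$, and inequality (1) applies.

(4) Let the vertices be $a,x,y,b$, with corners $C,C'$ at $x,y$. Put $\alpha=|ax|$, $\beta=|by|$ and $\mu=|xy|$. Then $g=\cos|ab|\ge c'$, where
$$\begin{aligned}g={}&\cos\alpha\cos\beta\cos\mu+\sin\mu\,(\sin\alpha\cos\beta\cos C+\cos\alpha\sin\beta\cos C')\\&+\sin\alpha\sin\beta\,(\sin C\sin C'-\cos\mu\cos C\cos C').\end{aligned}$$
Suppose that $C+C'\ge221.5$. The angles $\angle yxb$ and $\angle xya$ are acute, so reducing an obtuse $C$ or $C'$ shortens $ab$. We may therefore assume that $C,C'=110.75\pm H$ with $|H|\le22.25$. At $\alpha=\beta=\mu=60$ we have, with rounded coefficients,
$$\begin{aligned}g&=0.46807+0.26572(1-\cos H)-\tfrac38\sin^2H<0.4681,\\ g_\alpha,\ g_\beta&=\tfrac{\sqrt3}8\,(0.6234+0.7086\cos H-\sin^2H\mp3.7405\sin H),\\ g_\mu&=-\tfrac{\sqrt3}8\,(0.6234+0.7086\cos H+3\sin^2H).\end{aligned}$$
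So $|g_\alpha|+|g_\beta|+|g_\mu|\le\frac{\sqrt3}8(2\cdot1.417+1.763)<1$.

Expand $g$ about this point by the addition formulas. The mixed coefficients are inner products of unit vectors, and each deviation from $60^\circ$ has tangent less than $0.0156$. Thus
$$g<0.4681+0.0156+3(0.0156)^2+(0.0156)^3<c',$$
a contradiction. ∎

**Definition 4 (hole, anchor, spoke).** If $\{v,w\}$ is a short pair, the direction of $w$ is a *hole* of $G(v)$, and we put $z_w=z(\|v-w\|)$. The common neighbors of $v$ and $w$ are its *anchors*. The arcs from a hole to its anchors are its *spokes*.

**Lemma 5 (holes).** *Let $w$ be a hole of $G(v)$.*

1. *There is $\phi\in(\phi_1,52.9)$ with $\zeta-\cos2\phi\ge0.9965z_w$ such that every vertex is at least $\phi$ from $w$. In particular, $v$ is bad.*
2. *There are at most four anchors. The spokes run inside the face of $G^+$ that contains $w$, and spokes of different holes do not cross.*
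3. *That face contains a region $U_w$ that meets no cap and has area at least $79.4z_w^2\cos R$. With at most three anchors, $79.4$ may be replaced by $103$. The regions of different holes are disjoint.*

*Proof.* (1) Let $D=\|v-w\|$ and $\cos\phi=(\lambda^2+D^2-1)/(2\lambda D)$. By inequality (1), all vertices are at least $\phi$ from $w$, and so $\phi<52.9$. Squaring gives
$$\zeta-\cos2\phi=z_w-\frac{\zeta^2}{4(1-z_w)}\ge0.9965z_w.$$
Since $z_w>0.054$, we get $\cos2\phi<-0.0274<\cos2\phi_1$. By Lemma 3, $w$ lies in no triangle or quadrilateral, so $v$ is bad.

(2) An anchor $a$ has $\cos|aw|\ge(1+D^2-\lambda^2)/(2D)>\cos54^\circ$. Among five anchors, two would subtend at most $72^\circ$ at $w$. Their distance would be at most $2\arcsin(\sin54^\circ\sin36^\circ)<\theta$, which is impossible.

By (2), every edge of $G^+$ is more than $13^\circ$ from $w$. Each point of a spoke is in the cap of its anchor or within $10^\circ$ of $w$. So a spoke crosses no edge.

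By the law of cosines, two holes are more than $41^\circ$ apart. Crossing spokes would be the diagonals of a convex four-sided polygon with sides between $41$ and $108$. Some angle of that polygon is at least $90$, so one diagonal would have cosine at most $\cos^241^\circ<\cos54^\circ$. This is too long for a spoke.

(3) Put $r=\phi-R<8.66$ and $s=\sin r$. Then $2s\ge\cos2R-\cos2\phi\ge0.9965z_w$. Define $\rho$ by $\sin\rho=2s$, so that $\rho<\min(r+9,\,18)$. The discs of radius $\rho$ about different holes are disjoint.

If a vertex $a$ is not an anchor, then inequality (1) and Lemma 2 give $\cos|aw|\le\cos\phi-0.155$. Hence $|aw|>\phi+9$, and the cap of $a$ misses the disc about $w$.

Project this disc orthogonally to the tangent plane at $w$. The part in the cap of an anchor projects into a half-plane at distance $s$ from the center. Suppose there are at most $n$ anchors, where $n$ is $3$ or $4$. Remove these half-planes from the concentric disc of radius $s/\cos(180^\circ/n)\le2s$. The area removed is at most that of the $n$ segments outside an inscribed regular $n$-gon. What remains is convex, contains the center, and has area at least $ns^2\tan(180^\circ/n)$.

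Let $U_w$ be its preimage. It is connected and meets no cap, so it lies in one face. Projection does not increase area, and conversion to degrees gives the stated constants. ∎

## 5 Main Estimate

Let $A\approx30.52520$ be the area of an equilateral triangle of side $\theta$. Let $2(A+\delta)$ be the area of a square of side $\theta$, so that $\delta\approx7.00697$. For a face $f$ of $G^+$ with $k$ sides, of which $d$ are diagonals, put
$$L(f)=(A+3\delta)(k-2\chi)-\delta(k-d),\qquad p(f)=k+d-4\chi.$$
The numbers $p(f)$ sum to $p$ over the faces other than triangles of $G$. Since $\sum_f(k-2\chi)=20$,
$$E:=\sum_f\big(\mathrm{area}(f)-L(f)\big)=720-20(A+3\delta)+2\delta e<11.40-2\delta(23-e).\tag{6}$$

**Definition 5 (ear, paid, score).** An *ear* is a three-sided face of $G^+$ with exactly one diagonal side. A diagonal of length $\psi$ is *paid* if $\cos\psi>0.054$. Its ends then form a short pair. Let $s(f)=0.374$ for a triangle of $G$, and $s(f)=0.67$ for every other face of $G^+$. Let $n_w$ be the number of bad anchors of a hole $w$. The *score* of $f$ is
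$$\sigma(f)=\mathrm{area}(f)-L(f)-s(f)\sum_{\text{sides }ab\text{ in }G}(|ab|-\theta)+34\sum_{\text{paid sides}}\cos^2\psi-34\sum_{\text{holes }w\in f}n_wz_w^2 .$$

**Theorem 2 (main estimate).** *A triangle of $G$ has $\sigma\ge0$, and an ear has $\sigma\ge-0.03$. Every other face $f$ of $G^+$ satisfies*
$$\sigma(f)\ge9.85\,p(f)-\sum_{\text{diagonal sides}}N(\psi)-\sum_{\text{holes }w\in f}X(w).\tag{7}$$
*Here $N$ has the following upper bounds.*

| diagonal | unpaid | $\psi\ge81$ | $\psi\ge77$ | any |
|---|---|---|---|---|
| $N(\psi)\le$ | $0.24$ | $1.57$ | $2.75$ | $4.08$ |

*The term $X(w)$ is zero unless $w$ has four anchors and $n_w\ge3$. It is at most $2.03$ if $n_w=3$, and at most $56.6z_w^2<5.07$ in all cases. Such a face has $d\le2p(f)$, contains at most $p(f)$ holes with four anchors, and satisfies*
$$\sigma(f)\ge3.2\,p(f).\tag{8}$$

*Proof.* By Lemmas 3 and 5, triangles and ears contain no hole.

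*Triangles.* When all sides lie in $[\theta,\theta']$, the determinant $\Delta$ is largest with all sides $\theta'$, and $\tan(\alpha/2)(\cos\alpha-\zeta)$ is smallest at $\alpha=\theta'$. So (5) is at least
$$\frac{\tan(\theta'/2)(c'-\zeta)}{(1-c')\sqrt{1+2c'}}>0.374.$$
Since $L(f)=A$, we get $\sigma\ge0$.

*Ears.* Here $L(f)=A+\delta$. Let $z=\cos\psi$, and let $A(z)$ be the area of the triangle with sides $\theta,\theta,\psi$. The formula $\sin(\mathrm{area}/2)=\Delta/(4\cos\frac\alpha2\cos\frac\beta2\cos\frac\gamma2)$ gives
$$\cos A(z)-\cos(A+\delta)=\frac{(z-\zeta)^2}{(1+c)^2(1+z)}\le0.2804z^2.$$
The ratio of the middle term to $z^2$ is largest where $z^2=3\zeta z+2\zeta$, which gives the last inequality. We have $A(z)>35.1$, so the sine has mean at least $0.591$ on $[A(z),A+\delta]$. Hence $A+\delta-A(z)\le27.2z^2$. For $z\le0.054$, evaluation at $0.054$ shows that this difference is less than $0.03$.

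Now lengthen the two sides $\theta$ to their actual values. By (5), the area grows at a rate of at least
$$\frac1{\sin\theta'}\Big(1-\frac{c+z}{1+c'}\Big)\ge0.749-0.77z.$$
The total shortfall from the rate $0.67$ is at most $3.54\max(0,\,0.77z-0.079)$. This is at most $6.8z^2$, and it vanishes for an unpaid diagonal. Since $27.2+6.8=34$, the bound for ears follows.

*We claim that (7) holds.* Let $\ell(\psi)\cos R$ be half the area of the intersection of two caps whose centers are $\psi$ apart. With $z=\cos\psi$ and $y=\sqrt{(z-\zeta)/(1-\zeta)}$,
$$\ell(\psi)=\frac{2\arcsin y}{\cos R}-2\arcsin\Big(y\sqrt{\tfrac2{1+z}}\Big),\qquad-\ell'(\psi)=\frac1{\cos R}\sqrt{\frac{z-\zeta}{1+z}}.$$
By (2), the caps meet $f$ in one sector at each corner, and two sectors overlap only in the half-lens along a side. The corners sum to $\mathrm{area}(f)+180(k-2\chi)$. Bound the covered area below by the sectors minus the half-lenses. This gives
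$$\mathrm{area}(f)\ge K(k-2\chi)-\sum_{\text{sides}}\ell+\sum_{w\in f}\frac{\mathrm{area}(U_w)}{\cos R},\qquad K=180\Big(\frac1{\cos R}-1\Big).$$

Equality holds for the square of side $\theta$, so $K=A+\delta+2\ell(\theta)$. Put $\tau=\ell(\theta)-\delta\approx9.859$. Then
$$K(k-2\chi)-(k-d)\ell(\theta)=L(f)+\tau\,p(f).$$
On $[\theta,\theta']$ we have $-\ell'>0.67$. Lemma 5 now gives (7), with $N=\ell$ for an unpaid diagonal and $N=\ell-34z^2$ for a paid one. A hole with at most three anchors costs nothing, since $3\cdot34<103$. For four anchors we take $X(w)=\max(0,\,34n_w-79.4)z_w^2$.

On the paid range, $d\ell/dz\ge70\sqrt{z-\zeta}>68z$, so $N$ increases with $z$. Its values at $z=\cos81^\circ$, $\cos77^\circ$ and $0.2991$ are about $1.563$, $2.744$ and $4.076$. At $z=0.054$ we have $\ell\approx0.2397$. This gives the table.

*We claim that if $f$ contains $h$ holes with four anchors, then $2h\le k-2\chi$.* Thicken the spokes of each such hole into a topological four-sided disc with corners at the anchors. By Lemma 5, these discs can be chosen with disjoint interiors. They cut $f$ into pieces. The quantity $k-2\chi$ is additive over the pieces, is nonnegative on each, and equals $2$ on each of the $h$ discs. The claim follows.

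Put $q=k-4\chi$, so that $p(f)=q+d$ and $h\le q/2+1$. There are three cases. In each of them $d\le2p(f)$ and $h\le p(f)$, and we verify (8).

*Case 1: $h\le q$.* Here (7) gives $\sigma(f)\ge4.78\,p(f)$.

*Case 2: $q=0$ and $h=1$.* The face has four sides, and its vertices are the anchors. Lemma 3 gives $d\ge1$. If $d\ge2$, then $\sigma(f)\ge5.77d-5.07\ge3.2d$. If $d=1$, then (4) gives
$$3\arcsin\frac{\sin(\theta'/2)}{\sin\phi}+\arcsin\frac{\sin(\psi/2)}{\sin\phi}\ge180.$$
The left side is less than $179$ at $(\psi,\phi)=(81,51)$ and at $(77,50)$. So $\psi\le81$ forces $\phi<51$, and Lemma 5 gives $X\le3.14$. Likewise $\psi\le77$ forces $\phi<50$ and $X\le2.29$. Therefore
$$N+X\le\max(1.57+5.07,\ 2.75+3.14,\ 4.08+2.29)=6.64,$$
and $\sigma(f)\ge3.2$.

*Case 3: $q=-1$.* The face has three sides, $h=0$ and $d\ge2$. If $d=3$, then $p(f)=2$ and $\sigma(f)\ge7.46$. If $d=2$ and some diagonal side is at least $81$, then $p(f)=1$ and $\sigma(f)\ge4.2$.

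Otherwise $f$ has a side $\alpha\in[\theta,\theta']$ and two paid diagonals shorter than $81$, with cosines $z_1,z_2$. It contains no hole, by Lemma 3. By (5),
$$-\partial\,\mathrm{area}/\partial z_i\ge50(z_i+0.187)>68z_i.$$
So $\sigma$ is smallest at $z_1=z_2=z=0.2991$. There
$$\frac{\partial\,\mathrm{area}}{\partial\alpha}=\frac{1+\cos\alpha-2z}{\sqrt{(1+\cos\alpha)(1+\cos\alpha-2z^2)}}>0.62,$$
and the area at $\alpha=\theta$ exceeds $41.78$. Since $L(f)<44.54$,
$$\sigma(f)\ge41.78-44.54+6.08-0.05\cdot1.77>3.2.\qquad∎$$

## 6 Transfers

Give a triangle of bonds $vab$ the weight $\omega=0.748$, $1.044$ or $1.34$, according as it lies in two, one or no tetrahedra of bonds. This is the sum of $s(f)$ over the two sides of the edge $ab$ in $G^+(v)$, and it is symmetric in $v,a,b$.

Write the length of a bond $ab$ as $1+(\lambda-1)\xi_{ab}$, and put $\kappa=0.423$. In every triangle of bonds,
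$$\angle avb-\theta\ge\kappa\big[(1-\xi_{va})+(1-\xi_{vb})+2\xi_{ab}\big].\tag{9}$$
Indeed, both sides vanish at $(\xi_{va},\xi_{vb},\xi_{ab})=(1,1,0)$. In radians, the angle increases with the opposite side at a rate of at least $1/(\lambda\sin\theta')$. It decreases with an adjacent side at a rate of at least $\cot\theta'/\lambda$. In degrees per unit of $\xi$, these rates exceed $0.87$ and $0.423$.

**Definition 6 (transfers).** Each bad point $v$ sends the following amounts.

1. For each hole $w$ of $G(v)$, it sends $34z_w^2$ to each bad anchor.
2. For each triangle of bonds $vab$, it sends $\kappa\omega(1-\xi_{va})$ to the bond $va$, sends $\kappa\omega(1-\xi_{vb})$ to $vb$, and sends $2\kappa\omega\xi_{ab}$ to $ab$.

Each bond divides what it has collected equally among its bad ends, or discards it if both ends are good. Let $\Gamma(v)$ be the amount that $v$ receives from bonds. The *balance* $\Phi(v)$ is the total that $v$ receives minus the total that it sends.

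By inequality (1), the two ends of a paid diagonal of $G^+(v)$ together send $v$ at least $68\cos^2\psi$. So (6), (9) and the definition of the score give, for every bad point,
$$\Phi(v)\ge\sum_f\sigma(f)+\Gamma(v)-E.\tag{10}$$

Give an edge of $G(v)$ the *value* $0.63$ if it lies on two triangles, and $0.88$ otherwise.

**Lemma 6.** *Let $v$ be bad. Let $M$ be a set of edges of $G(v)$, each with a bad end, such that no good vertex lies on more than two of them. Then $\Gamma(v)$ is at least the total value of $M$.*

*Proof.* For a bond $va$, let $W$ be the total weight of the triangles of bonds that contain it. Let $W'$ be the total weight of those whose third point is bad. If the bond has $n$ bad ends, it collects
$$\kappa\big[nW(1-\xi_{va})+2W'\xi_{va}\big]\ge\kappa\min(nW,2W').$$

If $a$ is bad, then $v$ receives at least $\kappa W'$ from this bond. So an edge of $G(v)$ with two bad ends contributes $\kappa\omega$ through each end.

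If $a$ is good, then the bond lies in four triangles and two tetrahedra, so $W=4\cdot1.044$. Then $v$ receives at least $\min(1.76,\,2\kappa W')$, which covers any two edges from $a$ to bad vertices.

The lemma follows, because $2\kappa\omega$ is at least the value of the edge. ∎

## 7 Classification

Since degrees are at most four, a link has at most $24$ edges. By Lemma 4, a vertex that lies only on triangles and quadrilaterals has either degree four and at most two triangles, or degree three and three quadrilaterals.

**Lemma 7.** *A point whose link has $24$ edges is good. The link of a good point is the FCC or HCP graph. A link with $23$ edges has $p\ge1$.*

*Proof.* Let $e=24$. Every degree is four, and every corner is less than $360-3\cdot69=153$. So the faces are convex polygons.

*We claim that no face has six or more sides.* As in [Hal12], we use the perimeter. A convex polygon has perimeter less than $360<7\theta$, so only hexagons need be considered. The polar polygon of a hexagon would have area at most $360-6\theta<5.3$. But its sides exceed $27$ and its angles lie in $[119.1,120.9]$. Two consecutive sides already span a triangle of area greater than $5.6$.

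*We claim that no face is a pentagon.* If there are $p\ge1$ pentagons, then by (3) the triangles have $24+3p$ corners. So at least $3p$ vertices lie on three triangles. The fourth corner at such a vertex exceeds $144$ and belongs to a pentagon. Some pentagon has three of these corners, and hence two consecutive ones, at $x$ and $y$ say.

Let $a,x,y,b$ be consecutive vertices of this pentagon, with $\alpha=|ax|$ and $\mu=|xy|$. The component of the unit vector $a$ in the direction of $x-y$ is at least
$$\cos\alpha\sin(\mu/2)+\cos36^\circ\sin\alpha\cos(\mu/2).$$
This is concave in each variable and exceeds $0.854$ at the four corners of $[\theta,\theta']^2$. The same holds for $b$ in the opposite direction. So the chord $ab$ of the unit sphere is longer than $1.708$. The corner at the fifth vertex bounds this chord by $2\sin\theta'\sin76.5^\circ<1.70$, a contradiction.

Thus $p=0$ and $t=8$. Every vertex lies on exactly two triangles, and the point is good.

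Now take a good point. If no edge lies on two triangles, the triangles and their shared vertices form a cubic plane graph with six four-sided faces. This is the cube, so $G$ is the FCC graph.

Otherwise there is a cycle whose edges lie alternately on two triangles and on two quadrilaterals. Along one side of it, triangles and quadrilaterals alternate. The fourth face at the apex of each of these triangles is a triangle that contains the far edges of both adjacent quadrilaterals. It is therefore the same triangle for all the apexes. So the cycle has length six, each side is a triangular cupola, and $G$ is the HCP graph.

Finally, suppose that $e=23$ and $p=0$. Then $t=6$, and two vertices have degree three and lie on no triangle. The ten vertices of degree four carry eighteen triangle corners, so at most two of them lie on fewer than two triangles. Hence a vertex $x$ of degree three is adjacent to a vertex $y$ that has degree three or lies on two triangles.

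The two quadrilaterals on the edge $xy$ have corners summing to more than $227$ at $x$ and more than $216$ at $y$. Since $227+216=2\cdot221.5$, this contradicts Lemma 4. ∎

**Lemma 8 (positive balance).** *Every bad point has $\Phi(v)\ge0.04$.*

*Proof.* By Lemma 7, $e\le23$. If $e\le22$, then $E<-2.6$ and there are at most twenty ears, so (10) and Theorem 2 give the result.

Let $e=23$. Then $p\ge1$ and $t\ge7$. Since $G^+$ has at most twenty faces, it has at most twelve ears. Let $S$ be the total score of the faces that are neither triangles of $G$ nor ears. By (6) and (10), it is enough to prove that
$$S+\Gamma(v)\ge11.8.\tag{11}$$

Let $Z$ be the set of bad vertices of $G$. It contains the ends of every paid diagonal, by Lemma 5. The degree of a vertex $a$ and the number of its triangles depend only on the bond $va$. So a vertex outside $Z$ has degree four and lies on two triangles. Note also that $\sum(4-\deg)=2$.

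**Case $p\ge2$.** If $Z$ is a clique, then $|Z|\le3$ and no diagonal is paid. By Theorem 2,
$$S\ge(9.85-0.48-2.03)p>14.$$

Otherwise take nonadjacent $x,y\in Z$, and let $M$ consist of the edges at $x$ and $y$. There are at least six. At least four have value $0.88$, because each vertex has a corner that is not in a triangle. If $Z=\{x,y\}$, then every $X(w)$ vanishes and at most one diagonal is paid. So $S\ge9.37p-8.16>10.5$, and (11) follows from Lemma 6.

Suppose that $Z$ has a third vertex $u$. If $M$ has only six edges, then $u$ has degree four. By Lemma 4, some vertex $b\ne x,y$ is adjacent to $u$ but not to both $x$ and $y$, and we add $ub$ to $M$. In either case $M$ has at least seven edges. By (8) and Lemma 6,
$$S+\Gamma(v)\ge6.4+4\cdot0.88+3\cdot0.63=11.81.$$

**Case $p=1$.** One face $F$ of $G$ is a simple pentagon, and the others are triangles and quadrilaterals.

*We claim that every corner of $F$ is less than $216$.* The corner at $x$ is at most the sum of the angles subtended at $x$ by the three sides that do not contain it. A side with an end adjacent to $x$ subtends less than $72$, by Lemma 4. This proves the claim unless neither end of the opposite side is adjacent to $x$. In that case both ends are between $72$ and $121.8$ from $x$, and (4) bounds the sum by $66.5+74+66.5$.

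So the other corners at a vertex of $F$ sum to more than $144$. The vertex therefore has degree at least three, and if it has degree three it does not lie on two triangles.

It follows that $F$ has no chord in $G$, and that no vertex off $F$ is adjacent to two nonconsecutive vertices of $F$. Either would close a cycle of length three or four, with no vertex inside. The vertex of $F$ between the two would then have outer angle less than $144$.

Each diagonal in $F$ cuts off an ear. The remaining face $f_0$ has $p(f_0)=1$, and $S\ge\sigma(f_0)$.

*We claim that if a diagonal in $F$ is shorter than $81$, then all three vertices of its ear are bad.* The diagonal is paid, so its ends are bad. The corner at the third vertex $u$ has cosine at least $(\cos81^\circ-c^2)/(1-c^2)$, and so is less than $98.4$. If $u$ were good, it would have two triangle corners and a quadrilateral corner greater than $117$. Then $u$ would belong to a short pair, by Lemma 4, and would be bad after all.

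Let $j=|Z\cap F|$. Lemma 6 applies to the set $M$ of edges that meet $Z\cap F$. Each side of $F$ has value $0.88$. The edges that leave $F$ at a vertex have total value $0.88$ if it has degree three, and at least $1.26$ if it has degree four.

If $j\ge4$, then $\Gamma(v)\ge7\cdot0.88+2\cdot1.26=8.68$. Since $\sigma(f_0)\ge3.2$, (11) holds.

If $j=3$, then $\Gamma(v)\ge6\cdot0.88+1.26=6.54$. Suppose first that a diagonal in $F$ is shorter than $81$. Its ear contains all three bad vertices. Any second diagonal is unpaid, and $f_0$ has only two bad vertices, so
$$\sigma(f_0)\ge9.85-4.08-0.24=5.53.$$
If there is no such diagonal, we use that a three-sided face contains no hole with four anchors. This gives
$$\sigma(f_0)\ge9.85-\max(2\cdot1.57,\ 1.57+2.03)=6.25.$$
Both bounds give (11).

If $j\le2$, no diagonal in $F$ is shorter than $81$, at most one is paid, and $X$ vanishes in $f_0$. So $\sigma(f_0)\ge9.85-1.57-0.24=8.04$. Now take for $M$ the edges at the two vertices of degree three. There are at least five, and each has value $0.88$. Hence $\Gamma(v)\ge4.4$, and (11) holds. ∎

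*Proof of Theorem 1.* Let $B(r)$ be the number of bad points within distance $r$ of the origin. A bad point sends a uniformly bounded amount, and whatever is not discarded arrives at bad points within distance $2$. Sum Lemma 8 over the bad points in the ball of radius $r$. Transfers inside the ball cancel, so for an absolute constant $C_0$,
$$0.04\,B(r)\le C_0\big(B(r+2)-B(r)\big).$$
If there were a bad point, $B(r)$ would grow exponentially. In a packing $B(r)=O(r^3)$, so every point is good. Lemma 7 identifies the links, and Example 1 proves the last assertion. ∎

*Proof of Corollary 1.* Every point is good and has exactly twelve neighbors, so all bonds have length at most $1+\varepsilon$.

Let $v,a,w,b$ be a quadrilateral of $G(u)$. No tetrahedron of bonds lies on its side of the triangle $uva$. So $G(v)$ and $G(a)$ also have quadrilaterals on that side. These are $b,u,a,x$ and $w,u,v,x$, where $x$ is the common neighbor that follows $u$ around the bond $va$. Hence $u,x,v,a,w,b$ are joined by the twelve bonds of an octahedron.

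If $\varepsilon=0$, then $v,a,w,b$ lie on a circle and form a square, so the octahedron is regular. The regular octahedron is infinitesimally rigid. By compactness and the inverse function theorem, our octahedron is in general within $O(\varepsilon)$ of a regular one. The same is true of each tetrahedron. Assembling the eight tetrahedra and six octahedra at $u$ along the FCC or HCP graph gives the result. ∎
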